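\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large data for the 3D KP-II equation]{Global weak solutions for large data for the 3-D Kadomtsev-Petviashvili-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kadomtsev-Petviashvili II equation in three space dimensions has a global weak solution for every initial datum in $L^2$, of any size. The solution conserves the $L^2$ norm except possibly at one time, and it agrees with the classical solution as long as the latter exists. Among solutions whose norm never exceeds that of the datum, uniqueness and continuous dependence hold up to a time determined by the datum, and uniqueness fails afterwards. Uniqueness also fails in a Sobolev space of positive order. The main new tool is a construction of thin beams of linear waves, which needs two transverse dimensions.
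\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with real solutions of the initial value problem
\begin{equation}\label{kp}
\left\{
\begin{aligned}
\partial_x\left(\partial_tu+\partial_x^3u+\partial_x(u^2)\right)+\Delta_yu&=0, & (x,y)&\in\R\times\R^2,\\
u(0)&=u_0
\end{aligned}
\right.
\end{equation}
for the three-dimensional Kadomtsev-Petviashvili II (KP-II) equation. It models long, weakly nonlinear waves which travel almost parallel to the $x$ axis. Three facts govern the problem for large data.
\begin{enumerate}
\item Smooth solutions conserve the mass $\|u\|^2=\int u^2\,dx\,dy$.
\item The Hamiltonian $\int \frac12u_x^2-\frac12|\partial_x^{-1}\nabla_yu|^2-\frac13u^3$ has an indefinite quadratic part and controls no norm.
\item The symmetry $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ multiplies the mass by $\lambda^{-1}$. The critical Sobolev space is $\dot H^{1/2,0}$, so the mass is supercritical.
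\end{enumerate}
Thus the available a priori bound is too weak to continue strong solutions. It is also too weak to pass to the limit in the term $u^2$ of an approximating scheme. We show that global solutions exist nevertheless.

\begin{definition}
A weak solution of \eqref{kp} on an interval $J\ni0$ is a weakly continuous map $u:J\to L^2(\R^3)$ with $u(0)=u_0$ which satisfies the equation in the sense of distributions. It is admissible if $\|u(t)\|\le\|u_0\|$ for all $t\in J$.
\end{definition}

Here $u^2$ is the ordinary product, and weak solutions satisfy Duhamel's formula, see \eqref{duhamel}. Admissibility plays the role of Leray's energy inequality. By the symmetry $(t,x)\mapsto(-t,-x)$ it is enough to consider $t\ge0$. The main result is the following.

\begin{theorem}\label{main}
For every $u_0\in L^2(\R^3)$ there is a time $T=T(u_0)\in[0,\infty]$ with the following properties.
\begin{enumerate}
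\item[(i)] Problem \eqref{kp} has an admissible weak solution $u$ on $[0,\infty)$ with
\[ \|u(t)\|=\|u_0\|\qquad\text{for all }t\ne T. \]
It is strongly continuous in $L^2$ at $t=0$ and at every $t\neq T$.
\item[(ii)] All admissible weak solutions on $[0,\infty)$ coincide for $t\le T$. If $u^n$ are such solutions with data $u_0^n\to u_0$ in $L^2$, then $u^n\to u$ in $C([0,T'];L^2)$ for every $T'<T$.
\item[(iii)] At every time $t_1>T$ the solutions described in (i) take uncountably many different values.
\item[(iv)] If $U$ is a weak solution on $[0,T_1]$ with datum $u_0$ and $\partial_xU\in L^1_tL^\infty_{xy}$, then $T\ge T_1$ and $u=U$ on $[0,T_1]$.
\end{enumerate}
\end{theorem}

In particular, classical solutions can be continued past any singularity.

\begin{corollary}
If $u_0\in H^3(\R^3)$ then $T(u_0)\ge c\|u_0\|_{H^3}^{-1}$. Every solution $U\in C([0,T^*);H^3)$ extends to a weak solution on $[0,\infty)$ which conserves the mass at all but at most one time.
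\end{corollary}

\begin{proof}
The usual energy estimate bounds the Galerkin approximations in Lemma \ref{exist} (with $g=0$) in $H^3$ on $[0,c\|u_0\|_{H^3}^{-1}]$. By Rellich's theorem their limit is a weak solution in $L^\infty H^3$ on this interval. Since $H^3\subset W^{1,\infty}$, both claims follow from (i) and (iv).
\end{proof}

The next theorem shows that uniqueness needs admissibility, and that the case (iii) does occur.

\begin{theorem}\label{nonunique}
\begin{enumerate}
\item[(i)] Let $u_0\in L^2$, and let $m$ be a smooth, bounded, strictly increasing function on $[0,\infty)$ with $m(0)=\|u_0\|^2$. Then \eqref{kp} has uncountably many weak solutions $u\in C([0,\infty);L^2)$ with $\|u(t)\|^2=m(t)$ for all $t$.
\item[(ii)] The data with $T(u_0)=0$ are dense in $L^2$.
\end{enumerate}
\end{theorem}

The failure of uniqueness is not confined to the space $L^2$.

\begin{theorem}\label{sobolev}
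There are $s>0$ and uncountably many weak solutions $u\in C(\R;H^s(\R^3))$ which have constant mass and coincide for $t\le0$.
\end{theorem}

\begin{remark}
We do not decide whether smooth solutions stay smooth. By Theorem \ref{main}(iv), a smooth datum with $T(u_0)<\infty$ would give an example of blow-up. We also do not know whether $\|u(T)\|<\|u_0\|$ can happen. The exponent in Theorem \ref{sobolev} is very small, and we have not tried to optimize it.
\end{remark}

\begin{remark}
All results hold for the three-dimensional KP-I equation, in which $\Delta_y$ has the opposite sign. One changes the sign of $\phi_3$ in Section \ref{beams}, and replaces $\Phi(t)$ by $-\Phi(-t)$ in Section \ref{positive}. For KP-I finite time blow-up is known \cite{Liu}.
\end{remark}

With one transverse variable the mass is subcritical, and the theory of KP-II is well developed. Bourgain \cite{Bou} proved global well-posedness in $L^2(\R^2)$ for data of any size. Hadac, Herr and Koch \cite{HHK} obtained scattering for small data in the critical space, and Chen \cite{Chen} recently proved scattering for large localized data.

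In three dimensions, local solutions were constructed by Tzvetkov \cite{Tz}, by Isaza, L\'opez and Mej\'ia \cite{ILM}, and by Hadac \cite{Had}, who covered almost the whole subcritical range. Koch and Li \cite{KL} proved global well-posedness and scattering for small data in scale invariant spaces. To our knowledge, global existence for arbitrary large data was not known, even for Schwartz data and weak solutions. The uniqueness in \cite{KL} holds in an auxiliary space. By Theorem \ref{nonunique}(i) there is no datum for which uniqueness holds in $C_tL^2$ alone.

Our method is convex integration. For equations of KdV type it was introduced by Pathak \cite{Pat} and by Gismondi, Ma, Pathak and Radu \cite{GMPR}, and Radu \cite{Radu} applied it to the two-dimensional KP equations. For quadratic nonlinearities their solutions lie below $L^2$, and $u^2$ is given a meaning through Fourier expansions, as in the earlier work of Christ \cite{Chr} on the Schr\"odinger equation. The obstacle to reaching $L^2$ is that the dispersive term produces an error which is too large in $L^1$. We overcome it with exact linear waves, cut off to thin beams along the $x$ axis (Proposition \ref{beam}). The concentration of the beams is inspired by \cite{DaS,BV,MS}. The Laplacian $\Delta_y$ is used to spread their squares over the transverse plane, and to dominate all errors pointwise.

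The functional analytic frame comes from the theory of the Euler equations. Subsolutions and the Baire argument in $C_tL^2_w$ are due to De Lellis and Sz\'ekelyhidi \cite{DS}. For the convexity of the set of generalized solutions see \cite{BFH}. Our proofs of Theorem \ref{main}(iv) and Theorem \ref{nonunique}(ii) are modelled on \cite{BDS} and \cite{DS,SW} respectively. Weak Euler solutions on the torus exist for all $L^2$ data by Wiedemann \cite{Wie}, and admissible ones by the recent preprint \cite{Eul}. The latter also improves subsolutions while keeping the datum fixed. It is the closest relative of Section \ref{proof}, and we claim no priority for that strategy.

Section \ref{tools} introduces subsolutions and constructs the beams. Section \ref{proof} contains the proofs of Theorem \ref{main} and Theorem \ref{nonunique}(i). Section \ref{wild} contains those of Theorem \ref{nonunique}(ii) and Theorem \ref{sobolev}.

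We write $z=(x,y)$. Integrals without a domain are taken over $z\in\R^3$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^3)$. The total mass of a nonnegative measure $\mu$ is $|\mu|$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with an absolute constant $C$.

\section{Subsolutions and thin beams}\label{tools}

\subsection{The relaxed equation}
With
\[ P=\partial_t\partial_x+\partial_x^4+\Delta_y \]
the KP-II equation reads $Pu+\partial_x^2(u^2)=0$.

\begin{definition}
A subsolution on an interval $J$ is a pair $(u,\Sigma)$, where $u:J\to L^2$ is weakly continuous, $\Sigma$ is a bounded, weak-$*$ measurable map from $J$ to the finite measures on $\R^3$, and
\[ Pu+\partial_x^2\Sigma=0\ \text{ in }\mathcal D',\qquad R(t):=\Sigma(t)-u(t)^2\ge0\ \text{ for a.e. }t. \]
We call $R$ the stress and $|\Sigma(t)|=\|u(t)\|^2+|R(t)|$ the total mass. A subsolution is smooth if $u$ and $\Sigma$ are smooth functions with $u\in C(J;L^2)$ and $\Sigma\in C(J;L^1)$.
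\end{definition}

If $|\Sigma|\le m$ almost everywhere and $m$ is continuous, then $\|u(t)\|^2\le m(t)$ for all $t$, by weak continuity. A cutoff argument shows that the equation is equivalent to
\begin{equation}\label{weak}
\langle u,\psi_x\rangle\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\langle u,P\psi\rangle+\langle\Sigma,\psi_{xx}\rangle\,dt
\end{equation}
for all $t_0<t_1$ in $J$ and all $\psi\in C^\infty(J;\mathcal S(\R^3))$.

Let $S(t)$ be the unitary group with symbol $e^{it(\xi^3-|\eta|^2/\xi)}$. Fix an even function $\varrho\in C_c^\infty(\R^3)$ with $\varrho\ge0$ and $\int\varrho=1$, and put $\varrho_\ell=\ell^{-3}\varrho(\cdot/\ell)$. Test \eqref{weak} with $\psi=\partial_x^{-1}S(t-t_1)\varrho_\ell*\chi$, where $\hat\chi\in C_c^\infty(\{\xi\ne0\})$. Since $P\psi=0$ and such $\chi$ are dense in $L^2$,
\begin{equation}\label{duhamel}
\varrho_\ell*u(t_1)=S(t_1-t_0)\varrho_\ell*u(t_0)-\int_{t_0}^{t_1}S(t_1-t)\,\partial_x\varrho_\ell*\Sigma(t)\,dt .
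\end{equation}

We shall use four operations.
\begin{enumerate}
\item Convex combinations of subsolutions are subsolutions.
\item By \eqref{weak}, subsolutions on adjacent intervals can be joined if the values of $u$ agree at the common endpoint.
\item Fix $\kappa\in C_c^\infty((0,1))$ with $\kappa\ge0$ and integral one. For a subsolution on $[0,\infty)$ put
\begin{equation}\label{moll}
(u_\ell,\Sigma_\ell)(t)=\int_0^1\kappa(s)\,\varrho_\ell*(u,\Sigma)(t-\ell s)\,ds .
\end{equation}
By Jensen's inequality this is a smooth subsolution on $(\ell,\infty)$.
\item Let $\phi$ be smooth, with support bounded in $z$ on bounded time intervals, and let $w=\phi_{xx}$. If $(v,\Sigma)$ is a smooth subsolution, then $(v+w,\Sigma-P\phi)$ solves the linear equation, and its stress is
\begin{equation}\label{update}
R'=R-P\phi-2vw-w^2 .
\end{equation}
It is a subsolution if $R'\ge0$. Its total mass is unchanged, since $\int P\phi=0$.
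\end{enumerate}

\subsection{Compactness and existence of subsolutions}
Let $C_tL^2_w$ denote the weakly continuous maps into $L^2$, with the topology of weak convergence, locally uniformly in time. It is metrizable on bounded sets.

\begin{lemma}\label{compact}
Let $(u_n,\Sigma_n)$ be subsolutions on $[t_0,\infty)$ with $|\Sigma_n|\le m+\varepsilon_n$, where $m$ is a bounded continuous function and $\varepsilon_n\to0$. Then a subsequence converges to a subsolution $(u,\Sigma)$ with $|\Sigma|\le m$, in the sense that $u_n\to u$ in $C_tL^2_w$ and $\Sigma_n\to\Sigma$ weak-$*$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^3)$ the functions $\langle u_n(t),\psi_x\rangle$ are uniformly Lipschitz by \eqref{weak}, and the functions $\psi_x$ are dense in $L^2$. We apply the Arzel\`a-Ascoli theorem to $u_n$, and weak-$*$ compactness in the dual of $L^1_tC_0$ to $\Sigma_n$. The identity \eqref{weak} is linear. The inequalities $\Sigma\ge u^2$ and $|\Sigma|\le m$ follow by lower semicontinuity.
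\end{proof}

\begin{lemma}\label{exist}
Let $f\in L^2$, $t_0\in\R$ and $0\le g\in C_c^\infty(\R^4)$. There is a subsolution on $[t_0,\infty)$ with $u(t_0)=f$,
\[ \Sigma\ge u^2+g,\qquad |\Sigma(t)|\le\big(\|f\|+\|g_x\|_{L^1_tL^2}\big)^2+\int g(t). \]
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the Fourier projection to $\{1/n\le|\xi|\le n,\ |\eta|\le n\}$. The problem
\[ \partial_tu_n+\partial_x^3u_n+\partial_x^{-1}\Delta_yu_n+\Pi_n\partial_x(u_n^2+g)=0,\qquad u_n(t_0)=\Pi_nf \]
is an ordinary differential equation in $\Pi_nL^2$ with a locally Lipschitz vector field. We have $\frac d{dt}\|u_n\|^2=-2\langle u_n,g_x\rangle$. Hence $u_n$ is global and $\|u_n(t)\|\le\|f\|+\|g_x\|_{L^1L^2}$.

The pair $(u_n,u_n^2+g)$ satisfies \eqref{weak} with $\Pi_n\psi_{xx}$ in place of $\psi_{xx}$. By dominated convergence on the Fourier side, $\Pi_n\psi_{xx}\to\psi_{xx}$ uniformly on $[t_0,t_1]\times\R^3$. We pass to the limit as in Lemma \ref{compact}.
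\end{proof}

\subsection{The beam estimate}\label{beams}
We want to replace a given amount $a^2$ of stress by the square of a rapidly oscillating wave. The function $h\cos(\lambda x+\lambda^3t)$ solves the linear equation. Cutting it off at unit scale in $(t,x)$ and at scale $b$ in $y$ produces a stress of size $h(\lambda+(\lambda b)^{-2})$, which should be much smaller than $h^2$. The mass $(hb)^2$ of one beam should be small as well. So we need
\[ \lambda+(\lambda b)^{-2}\ll h\ll b^{-1}, \]
which is possible for $\lambda^{-2}\ll b\ll\lambda^{-1}$. With one transverse variable the upper bound would be $b^{-1/2}$, and the range would be empty.

\begin{proposition}\label{beam}
There is a constant $C_0$ such that the following holds. Let $L\ge1$ and $a,\zeta\in C^\infty(\R^4)$ with
\[ 0\le\zeta\le1,\qquad\zeta=1\text{ on }\supp a,\qquad\|a\|_{C^5}+\|\zeta\|_{C^5}\le L. \]
Assume that every time slice of $\supp\zeta$ lies in some ball of radius $L$. Let $\lambda\ge C_0L^{112}$ and
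\[ K=\{(t,x,y):(t,x,y')\in\supp\zeta\text{ for some }y'\text{ with }|y-y'|\le2\lambda^{-1/8}\}. \]
Then there is a smooth $\phi$, supported in $K$, with $\|\phi\|_{C^5}\le\lambda^{15}$, such that $w=\phi_{xx}$ satisfies
\begin{gather}
P\phi+2L|w|+w^2\le a^2+\lambda^{-1/16}\one_K,\label{pointwise}\\
2L\int|w(t)|+\Big|\int w(t)^2-a(t)^2\Big|\le\lambda^{-1/16}\quad\text{for all }t.\label{integral}
\end{gather}
\end{proposition}

\begin{proof}
We use the parameters
\[ b=\lambda^{-3/2},\qquad q=\lambda^{-1/4},\qquad r=\lambda^{-1/8},\qquad h=q/b=\lambda^{5/4}, \]
and the phase $\vartheta=\lambda x+\lambda^3t$. Note that
\begin{equation}\label{phase}
P\cos\vartheta=0,\qquad P\cos2\vartheta=12\lambda^4\cos2\vartheta .
\end{equation}
Fix radial functions $\beta,\gamma\in C_c^\infty(\R^2)$. We require that $\beta$ is supported in $\{|y|<1\}$ with $\int_{\R^2}\beta^2=1$, and that $\gamma\ge0$ is supported in $\{|y|<2\}$ with $\gamma\ge1$ on $\{|y|\le1\}$. For a function $f$ on $\R^2$ write $f_\rho=\rho^{-2}f(\cdot/\rho)$.

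\emph{The beams.} For $k\in q\Z^2$ let $a_k(t,x)=a(t,x,k)$ and $\zeta_k(t,x)=\zeta(t,x,k)$. Put
\[ A=h\sum_ka_k\,\beta\Big(\frac{y-k}b\Big). \]
The terms have disjoint supports, so $A^2=q^2\sum_ka_k^2(\beta^2)_b(y-k)$. The function $A$ is supported in
\[ B=\{(t,x,y):|y-k|\le b\text{ and }(t,x,k)\in\supp a\text{ for some }k\}\subset K . \]
The time slices of $K$ and $B$ have measure $O(L^3)$ and $O(L^3h^{-2})$ respectively. Define
\[ \phi_1=-\sqrt2\,\lambda^{-2}A\cos\vartheta,\qquad\phi_2=-\tfrac1{12}\lambda^{-4}A^2\cos2\vartheta . \]
The $(t,x)$ derivatives of $A$ of order at most five are $O(Lh)$, and those of $A^2$ are $O(L^2h^2)$. Applying $\Delta_y$ costs a factor $b^{-2}=\lambda^3$. When $\partial_t\partial_x+\partial_x^4$ acts on $\phi_1$ or $\phi_2$, a term with at least one derivative on the amplitude receives at most a factor $O(\lambda^3)$ from the cosine. Thus \eqref{phase} gives
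\begin{equation}\label{phi12}
P\phi_1=O(L\lambda^{9/4})\one_B,\qquad P\phi_2=-A^2\cos2\vartheta+O(L^2\lambda^{3/2})\one_B .
\end{equation}

\emph{The transverse corrector.} For $f=\beta^2$ or $f=\gamma$ let $F\in C_c^\infty(\R^2)$ be the radial function with $\nabla F=-yf$, and put
\[ \Psi_f(y)=q^2\int_b^rF(y/\rho)\,\frac{d\rho}\rho . \]
Since $\partial_\rho f_\rho=\rho^{-3}(\Delta F)(\cdot/\rho)$, we have
\[ \Delta\Psi_f=q^2(f_r-f_b). \]
Moreover $\Psi_f$ is supported in $\{|y|\le2r\}$, and $\nabla^j\Psi_f=O(q^2b^{-j}\log\lambda)$ for $j\le5$. Define
\[ \phi_3=\sum_ka_k^2\,\Psi_{\beta^2}(y-k)+r\sum_k\zeta_k\,\Psi_\gamma(y-k),\qquad\phi=\phi_1+\phi_2+\phi_3 . \]
Then $\phi$ is supported in $K$. At each point only $O(r^2/q^2)$ terms of $\phi_3$ are nonzero. Hence $\phi_3$ and its $(t,x)$ derivatives of order at most five are $O(L^2r^2\log\lambda)=O(L^2r)$. Further
\[
\Delta_y\phi_3=q^2\sum_ka_k^2(\beta^2)_r(y-k)-A^2+rq^2\sum_k\zeta_k\gamma_r(y-k)-rh^2\sum_k\zeta_k\gamma\Big(\frac{y-k}b\Big).
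\]
The first term is a Riemann sum for the convolution of $a^2$ with $(\beta^2)_r$ in $y$. It therefore equals $a^2+O(L^2q/r+L^2r)\one_K$, and $q/r=r$. The third term is $O(r)\one_K$. The last term is at most $-rh^2\one_B$, because $\zeta=1$ on $\supp a$. Altogether
\begin{equation}\label{phi3}
P\phi_3\le a^2-A^2-\lambda^{19/8}\one_B+CL^2r\one_K .
\end{equation}

\emph{The quadratic term.} The bounds above give
\[ w=\sqrt2A\cos\vartheta+O(L^2\lambda^{1/2})\one_B+O(L^2r)\one_K . \]
Since $A=O(L\lambda^{5/4})\one_B$, it follows that
\begin{equation}\label{square}
2L|w|+\big|w^2-A^2(1+\cos2\vartheta)\big|\lesssim L^4\big(\lambda^{7/4}\one_B+r\one_K\big).
\end{equation}
Adding \eqref{phi12}, \eqref{phi3} and \eqref{square} we find
\[ P\phi+2L|w|+w^2\le a^2+\big(CL^4\lambda^{9/4}-\lambda^{19/8}\big)\one_B+CL^4\lambda^{-1/8}\one_K . \]
This implies \eqref{pointwise} if $C_0$ is large.

The integral in $z$ of the right side of \eqref{square} is $O(L^7r)$. Next,
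\[ \int A^2=q^2\sum_k\int_\R a_k^2\,dx=\int a^2+O(L^5q). \]
An integration by parts in $x$ gives $\int A^2\cos2\vartheta=O(L^5/\lambda)$. So the left side of \eqref{integral} is $O(L^7\lambda^{-1/8})$, and \eqref{integral} follows. Finally each derivative costs at most a factor $O(\lambda^3)$, so $\|\phi\|_{C^5}\lesssim L^2r\lambda^{15}$, which gives the stated bound.
\end{proof}

\subsection{Absorption of the stress}
Suppose that $|v|\le L$ on $K$, and define $R'$ by \eqref{update}. Proposition \ref{beam} then yields
\begin{equation}\label{newstress}
R'\ge R-a^2-\lambda^{-1/16}\one_K,\qquad\int R'\le\int(R-a^2)+\lambda^{-1/16}.
\end{equation}
The following consequence does not require $(v,R)$ to solve any equation.

\begin{corollary}\label{absorb}
Let $J$ be an open interval, $I\subset J$ compact and $\varepsilon>0$. Let $v,R\in C^\infty(J\times\R^3)$ with $0\le R\in C(J;L^1)$. Then there are $\phi\in C_c^\infty(J\times\R^3)$ and $\delta>0$ such that $w=\phi_{xx}$ and the function $R'$ in \eqref{update} satisfy
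\[ R'\ge\delta R,\qquad\sup_{t\in I}\int R'(t)\le\varepsilon, \]
and, for all $t\in J$,
\[ \int|w(t)|\le\varepsilon,\qquad\|w(t)\|^2\le\int R(t)+\varepsilon . \]
\end{corollary}

\begin{proof}
The set $\{R(t):t\in I\}$ is compact in $L^1$. Hence the integral of $R(t)$ over $\{R<1/j\}\cup\{|z|>j\}$ tends to zero as $j\to\infty$, uniformly on $I$. So we can choose $\chi\in C_c^\infty(\{R>0\})$ with $0\le\chi\le1$ and a small $\delta>0$ such that $a=\chi\sqrt{(1-2\delta)R}$ satisfies $\int(R-a^2)\le\varepsilon/2$ on $I$.

Choose $\zeta\in C_c^\infty(\{R>0\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\supp a$. For large $\lambda$ the set $K$ lies in a fixed compact subset of $\{R>0\}$. On this subset $v$ is bounded and $R$ is bounded below. Fix $L$ accordingly. Then take $\lambda$ so large that $\lambda^{-1/16}\le\varepsilon/2$, and $\lambda^{-1/16}\le\delta R$ on $K$. Since $R-a^2\ge2\delta R$, the claims follow from \eqref{newstress} and \eqref{integral}.
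\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{A direct attempt and its obstacles}
It is natural to take a subsolution from Lemma \ref{exist}, to mollify it, and to absorb its stress by Corollary \ref{absorb}. This meets three obstacles.
\begin{enumerate}
\item Mollification changes the datum. Correcting this change costs mass, and admissibility leaves none to spare.
\item The correction is a rough dispersive wave. It cannot be treated as an error which is small in $L^1$.
\item Mass may have escaped to infinity, so that there is not enough stress to recover $\|u_0\|^2$.
\end{enumerate}
For the first, we only modify a subsolution after some mass has become available. If that never happens, the subsolution is already a solution. For the second, we let the correction evolve as a separate subsolution, which enters a convex combination with a small weight. For the third, we let this second subsolution carry additional stress.

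\subsection{The set of subsolutions}
Let $u_0\in L^2$, and let $m$ be a smooth, bounded, nondecreasing function on $[0,\infty)$ with $m(0)=\|u_0\|^2$. Let $\X$ be the set of all $u$ with $u(0)=u_0$ for which there is a subsolution $(u,\Sigma)$ on $[0,\infty)$ with $|\Sigma|\le m$. It is convex. By Lemmas \ref{compact} and \ref{exist} it is a nonempty compact metrizable subset of $C_tL^2_w$. Define
\begin{equation}\label{defT}
T=\inf\{t\ge0:\|u(t)\|^2<m(t)\text{ for some }u\in\X\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{lemma}\label{slack}
All elements of $\X$ coincide for $t\le T$. If $t_1>T$, there are $\tau_0<t_1$ and $u^*\in\X$ such that $\|u^*(t)\|^2<m(t)$ for all $t\ge\tau_0$.
\end{lemma}

\begin{proof}
Let $u,u'\in\X$ and $t<T$. Then $u(t)$, $u'(t)$ and their average have the same norm, so $u(t)=u'(t)$. Weak continuity extends this to $t=T$.

If $t_1>T$, choose $\tau_0<t_1$ and $u\in\X$ with $\|u(\tau_0)\|^2<m(\tau_0)$. Keep $u$ on $[0,\tau_0]$, and continue it by Lemma \ref{exist} with $f=u(\tau_0)$ and $g=0$.
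\end{proof}

\begin{proposition}\label{dense}
Let $I\subset(T,\infty)$ be a compact interval and $\varepsilon>0$. Then
\[ G(I,\varepsilon)=\{u\in\X:\|u(t)\|^2>m(t)-\varepsilon\text{ for all }t\in I\} \]
is open and dense in $\X$.
\end{proposition}

\begin{proof}
The function $(t,u)\mapsto\|u(t)\|^2-m(t)$ is lower semicontinuous on $I\times\X$, and $I$ is compact. Hence $G(I,\varepsilon)$ is open.

To prove density, take $\tau_0<\min I$ and $u^*$ from Lemma \ref{slack}. Every $u\in\X$ is the limit of $(1-\theta)u+\theta u^*$ as $\theta\to0$. It therefore suffices to approximate a subsolution $(u,\Sigma)$ with $u\in\X$, $|\Sigma|\le m$ and $\|u(t)\|^2<m(t)$ for all $t\ge\tau_0$. Fix a Lebesgue point $\tau\in(\tau_0,\min I)$ of the map $t\mapsto u(t)\in L^2$, and let $0<\theta<1$.

\emph{The smooth part.} Let $v=u_\ell$ and $\Sigma_\ell$ be given by \eqref{moll}, with $\ell<\min(\theta,\tau)$. Since $m$ is nondecreasing, $|\Sigma_\ell|\le m$. By the choice of $\tau$ we have $v(\tau)\to u(\tau)$ in $L^2$ as $\ell\to0$. So we can fix $\ell$ such that
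\[ f=\theta^{-1}\big(u(\tau)-(1-\theta)v(\tau)\big)\quad\text{satisfies}\quad\|f\|^2<m(\tau). \]

\emph{The rough part.} Choose $\chi\in C_c^\infty((\tau,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Put
\[ g(t,z)=\chi(t)\big(m(t)-|\Sigma_\ell(t)|\big)\varrho_N(z)\ge0,\qquad g^*=\frac{1-\theta}\theta\,g . \]
Then
\begin{equation}\label{budget}
|\Sigma_\ell(t)|+\int g(t)\le m(t),\quad\text{with equality on }I.
\end{equation}
Since $\|\partial_x\varrho_N\|\to0$ as $N\to\infty$, we can fix $N$ with $\|f\|+\|g^*_x\|_{L^1L^2}\le m(\tau)^{1/2}$. Lemma \ref{exist} gives a subsolution $(p,\Sigma^*)$ on $[\tau,\infty)$ with
\begin{equation}\label{rough}
p(\tau)=f,\qquad\Sigma^*\ge p^2+g^*,\qquad|\Sigma^*(t)|\le m(t)+\int g^*(t).
\end{equation}
In particular $\|p(t)\|^2\le m(t)$.

\emph{Absorption.} Apply Corollary \ref{absorb} on $J=(\tau,\infty)$ to $v$ and $R=\Sigma_\ell-v^2+g$, with $\theta$ in place of $\varepsilon$. We obtain $\phi$, $w=\phi_{xx}$ and $R'\ge0$ with
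\begin{equation}\label{absorbed}
\Sigma_\ell-P\phi+g=(v+w)^2+R' .
\end{equation}
Integrating in $z$ and using \eqref{budget}, we get
\begin{equation}\label{almost}
\|(v+w)(t)\|^2\le m(t)\text{ for }t\ge\tau,\qquad\|(v+w)(t)\|^2\ge m(t)-\theta\text{ on }I.
\end{equation}

For $t\ge\tau$ define
\[ \tilde u=(1-\theta)(v+w)+\theta p,\qquad\tilde\Sigma=(1-\theta)(\Sigma_\ell-P\phi)+\theta\Sigma^* . \]
This pair solves the linear equation, and $\tilde u(\tau)=u(\tau)$. Recall that $\theta g^*=(1-\theta)g$. By \eqref{rough} and \eqref{absorbed},
\[ \tilde\Sigma\ge(1-\theta)(\Sigma_\ell-P\phi+g)+\theta p^2\ge(1-\theta)(v+w)^2+\theta p^2\ge\tilde u^2 . \]
By \eqref{budget} and \eqref{rough},
\[ |\tilde\Sigma|\le(1-\theta)\Big(|\Sigma_\ell|+\int g\Big)+\theta m\le m . \]
Setting $\tilde u=u$ on $[0,\tau]$ we thus obtain an element of $\X$.

Now let $\theta\to0$. Uniformly in $t\ge\tau$ we have $\|\tilde u-(v+w)\|\le2\theta\sup m^{1/2}$. Hence \eqref{almost} shows that $\tilde u\in G(I,\varepsilon)$ for small $\theta$. On $[\tau,\infty)$ we have $v\to u$ in $C_tL^2_w$, because $\ell<\theta$. Also $w\to0$ in $C_tL^2_w$, since $w$ is bounded in $L^\infty_tL^2$ and at most $\theta$ in $L^\infty_tL^1$. So $\tilde u\to u$ in $\X$.
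\end{proof}

\subsection{Existence and branching}
Let
\[ \mathcal G=\{u\in\X:\|u(t)\|^2=m(t)\text{ for all }t\ne T\}. \]
If $T=\infty$ then $\mathcal G=\X$. Otherwise $\mathcal G=\bigcap_{n\ge1}G([T+\frac1n,T+n+1],\frac1n)$. By Proposition \ref{dense} and Baire's theorem, $\mathcal G$ is in both cases a dense $G_\delta$ subset of $\X$.

Let $u\in\mathcal G$. The bound $\|u\|^2+|R|\le m$ forces $R=0$, so $u$ is a weak solution. It is strongly continuous at every time at which $\|u(t)\|^2=m(t)$, by weak continuity and the bound $\|u\|^2\le m$. This includes $t=0$.

Let $t_1>T$ and $\|f\|^2=m(t_1)$. The set $\{u\in\X:u(t_1)=f\}$ is closed. It has empty interior, because with $u^*$ from Lemma \ref{slack} the element $(1-\theta)u+\theta u^*$ has smaller norm at time $t_1$. By Baire's theorem countably many such sets cannot cover $\mathcal G$. So the elements of $\mathcal G$ take uncountably many values at $t_1$.

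If $m$ is strictly increasing, then Lemma \ref{exist} with $g=0$ gives $T=0$. This proves Theorem \ref{nonunique}(i).

From now on let $m\equiv M=\|u_0\|^2$. We write $\X(u_0)$ for $\X$ and define $T(u_0)$ by \eqref{defT}. We have just proved (i) and (iii) of Theorem \ref{main}. Every admissible weak solution belongs to $\X(u_0)$, so Lemma \ref{slack} gives the first statement of (ii).

\subsection{Continuous dependence and weak-strong uniqueness}
Let $u^n$ and $T'$ be as in (ii). By Lemma \ref{compact}, every subsequence has a further subsequence which converges in $C_tL^2_w$ to an element of $\X(u_0)$. This element equals $u$ on $[0,T']$. The set $\{u(t):t\le T'\}$ is compact in $L^2$. Therefore
\[ \|u^n(t)-u(t)\|^2\le\|u_0^n\|^2+M-2\langle u^n(t),u(t)\rangle\to0 \]
uniformly on $[0,T']$. This completes the proof of (ii).

Let $U$ be as in (iv), and let $(u,\Sigma)$ be any subsolution with $u(0)=u_0$ and $|\Sigma|\le M$. For almost every $(t,y)$ the function $U(t,\cdot,y)$ is Lipschitz and square integrable. Hence $\partial_x(U^2)=2UU_x\in L^1_tL^2$, and $\int U^2U_x=0$ for almost every $t$.

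Put $\sigma_\ell=\varrho_\ell*\varrho_\ell$. We apply \eqref{duhamel} to $u$ and to $U$, and use that $S(t)$ is unitary. This gives
\[ \langle\varrho_\ell*u,\varrho_\ell*U\rangle\Big|_0^t=\int_0^t\langle u^2+R,\sigma_\ell*U_x\rangle-2\langle\sigma_\ell*u,UU_x\rangle\,dt' . \]
The term with $R$ is at least $-\|U_x\|_{L^\infty}|R|$. In the other terms we let $\ell\to0$ by dominated convergence, and obtain
\[ \langle u(t),U(t)\rangle\ge M+\int_0^t\Big(\int(u-U)^2U_x-\|U_x\|_{L^\infty}|R|\Big)dt' . \]
The same computation with $(U,U^2)$ in place of $(u,\Sigma)$ holds with equality, and gives $\|U(t)\|^2=M$. Hence $D=\|u-U\|^2+|R|=|\Sigma|+M-2\langle u,U\rangle$ satisfies
\[ D(t)\le2\int_0^t\|U_x\|_{L^\infty}D\,dt' \]
for almost every $t\le T_1$. By Gronwall's lemma and weak continuity, $u=U$ on $[0,T_1]$. So every element of $\X(u_0)$ has mass $M$ on $[0,T_1]$, and $T(u_0)\ge T_1$. Theorem \ref{main} is proved. \qed

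\section{Non-uniqueness and Sobolev regularity}\label{wild}

\subsection{A dense set of data with $T=0$}
We prove Theorem \ref{nonunique}(ii). Let $0\ne f\in L^2$, $M=\|f\|^2$ and $\varepsilon>0$. Let $u$ be a solution with datum $f$ from Theorem \ref{main}(i). Apply \eqref{moll} to $(u,u^2)$, and shift time by $2\ell$. This gives a smooth subsolution $(v_0,\Sigma_0)$ on $(-\ell,\infty)$ with $|\Sigma_0|\equiv M$.

Convolution with $\varrho_\ell$ strictly decreases the norm of every nonzero element of $L^2$. Thus the stress satisfies $\int R_0(t)>0$ for all $t$. Since $u$ is strongly continuous at $0$, we can fix $\ell$ so that
\[ \|v_0(0)-f\|\le\varepsilon,\qquad\int R_0(0)=M-\|v_0(0)\|^2\le\varepsilon^2 . \]

For $n=1,2,\dots$ apply Corollary \ref{absorb} to $(v_{n-1},R_{n-1})$, with $J=(-\ell,2^{-n})$, $I=\{0\}$ and $4^{-n}\varepsilon^2$ in place of $\varepsilon$. We get smooth subsolutions $(v_n,\Sigma_n)$ of total mass $M$. They satisfy $v_n=v_{n-1}$ for $t\ge2^{-n}$, $\int R_n(t)>0$ for all $t$, and
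\[ \int R_n(0)\le4^{-n}\varepsilon^2,\qquad\|v_n(0)-v_{n-1}(0)\|^2\le2\cdot4^{1-n}\varepsilon^2 . \]
Hence $v_n(0)$ converges in $L^2$ to some $f'$ with $\|f'-f\|\le4\varepsilon$ and $\|f'\|^2=M$.

By Lemma \ref{compact} a subsequence of $v_n$ converges to some $v\in\X(f')$. For each $t>0$ we have $v(t)=v_n(t)$ for large $n$, and therefore $\|v(t)\|^2<M$. So $T(f')=0$. \qed

\subsection{Solutions of positive regularity}\label{positive}
We prove Theorem \ref{sobolev} by iterating Proposition \ref{beam}, starting from an explicit travelling subsolution. For $c>1$ put
\[ Z=\Big(\frac{x+ct}{\sqrt c},\,y\Big)\in\R^3,\qquad\Phi=(1+|Z|^2)^{-1/2}. \]
Then $P\Phi=\Delta_Z\Phi+c^{-2}\partial_{Z_1}^4\Phi$ and $\Delta_Z\Phi=-3\Phi^5$. Hence
\[ -P\Phi-\Phi_{xx}^2=\big(3+O(c^{-2})\big)\Phi^5 . \]
Fix a large $c$ and a small nonzero $\psi\in C_c^\infty((1,2)\times\R^3)$. For $0\le\sigma\le1$,
\[ v_0=(\Phi+\sigma\psi)_{xx},\qquad\Sigma_0=-P(\Phi+\sigma\psi) \]
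is then a smooth subsolution on $\R$ with $\Phi^5\le R_0\le5\Phi^5$. Its total mass is a constant $M$. From now on constants may depend on $c$ and $\psi$.

Let $\Lambda_0$ be large, and let $\Lambda_{n+1}=\Lambda_n^{D}$ with $D=31\cdot12000$. We construct smooth subsolutions $(v_n,\Sigma_n)$ of total mass $M$ such that
\begin{equation}\label{induction}
\|v_n\|_{C^1}+\|R_n\|_{C^1}\le\Lambda_n,\qquad R_n\ge\Lambda_n^{-1}\Phi^5,\qquad R_n=R_0\text{ for }|Z|\ge\Lambda_n .
\end{equation}
These conditions hold for $n=0$.

Assume \eqref{induction} and write $\Lambda=\Lambda_n$. Let $\tilde R$ be a mollification of $R_n$ in $\R^4$ with a kernel supported in the ball of radius $\Lambda^{-10}$. Then
\[ |\tilde R-R_n|\le\Lambda^{-8},\qquad|\nabla^j\tilde R|\lesssim\Lambda^{10j}\quad(1\le j\le5), \]
and $R_n\ge\Lambda^{-7}$ on $\{|Z|\le5\Lambda\}$. Fix $\chi\in C_c^\infty(\{|Z|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|Z|\le1\}$. Put
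\[ a=\chi(Z/\Lambda)\big(\tilde R-2\Lambda^{-8}\big)^{1/2},\qquad\zeta=\chi(Z/(2\Lambda)). \]
On $\{|Z|\le5\Lambda\}$ we have $\tilde R-2\Lambda^{-8}\ge\Lambda^{-8}$ and $R_n-a^2\ge\Lambda^{-8}$. Moreover $R_n-a^2\le3\Lambda^{-8}$ for $|Z|\le\Lambda$, and $R_n-a^2\le5\Phi^5$ for $|Z|\ge\Lambda$. Hence
\[ \int(R_n-a^2)\lesssim\Lambda^{-2}. \]
By the chain rule $\|a\|_{C^5}\lesssim\Lambda^{86}$. So Proposition \ref{beam} applies with $L=\Lambda^{100}$ and $\lambda=\Lambda^{12000}$, and $K\subset\{|Z|\le5\Lambda\}$.

Let $\phi_{(n)}$ be the resulting function and $w_n=\partial_x^2\phi_{(n)}$. Put $v_{n+1}=v_n+w_n$ and $\Sigma_{n+1}=\Sigma_n-P\phi_{(n)}$. Outside $K$ nothing changes. By \eqref{newstress},
\[ R_{n+1}\ge\tfrac12\Lambda^{-8}\text{ on }K,\qquad\int R_{n+1}\le\Lambda_n^{-1}. \]
By \eqref{update} the $C^1$ norms of $v_{n+1}$ and $R_{n+1}$ are $O(\lambda^{30})$, while $\Lambda_{n+1}=\lambda^{31}$. This proves \eqref{induction} for $n+1$.

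For $n\ge1$, the estimate \eqref{integral} and the bound on $\phi_{(n)}$ give, for all $t$,
\[ \|w_n\|^2\le\int R_n+\lambda^{-1/16}\le2\Lambda_{n-1}^{-1},\qquad\|w_n\|_{H^1}\le\Lambda_{n+1}=\Lambda_{n-1}^{D^2}. \]
By interpolation,
\[ \|w_n\|_{H^s}\lesssim\Lambda_{n-1}^{sD^2-(1-s)/2}, \]
which is summable if $0<s<(2D^2+1)^{-1}$. For such $s$ the sequence $v_n$ converges in $H^s$, uniformly in $t$, to some $u^\sigma\in C(\R;H^s)$. Since $\sup_t\int R_n\to0$, we have $\Sigma_n\to(u^\sigma)^2$ in $L^\infty_tL^1$. So $u^\sigma$ is a weak solution with constant mass $M$.

It remains to compare different values of $\sigma$. By the formulas in Section \ref{beams}, step $n+1$ at time $t$ depends only on step $n$ at times within $\Lambda_n^{-10}$ of $t$. The initial subsolutions agree for $t\le1$, and $\sum_n\Lambda_n^{-10}<1$. Hence all $u^\sigma$ agree for $t\le0$.

Choose $t_1$ with $\psi_{xx}(t_1)\ne0$. By \eqref{integral},
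\[ \|u^1(t_1)-u^0(t_1)-\psi_{xx}(t_1)\|_{L^1}\le2\sum_n\Lambda_n^{-750}. \]
Thus $u^1(t_1)\ne u^0(t_1)$ if $\Lambda_0$ is large. Each $v_n(t_1)\in L^2$ depends continuously on $\sigma$, and the convergence is uniform in $\sigma$. So $\sigma\mapsto u^\sigma(t_1)$ is a nonconstant continuous curve in $L^2$, and it has uncountably many values. \qed

\end{document}
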